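\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Haus}{\mathscr H}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\title[Zero--infinity laws for devil's staircases]{Zero--infinity laws for the H\"older derivative of self-conformal devil's staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the distribution function of a Gibbs measure on a self-conformal subset of the line. Let $S^\alpha_0$, $S^\alpha_\infty$ and $S^\alpha$ be the sets where its $\alpha$-H\"older derivative is zero, is infinite, and does not exist. Troscheit found the Hausdorff dimensions of these sets under strong separation. We determine their Hausdorff measures for gauge functions of mild regularity, and we allow the pieces of the set to touch and to be reflected. For $S^\alpha$ the answer is a series test with an exponent $0$, $1/2$ or $3/2$, which jumps at the phase transition of the dimension. For the smaller of $S^\alpha_0$ and $S^\alpha_\infty$ it is given by a differential inequality, and the threshold lies near $r^s\exp(A(\log 1/r)^{1/3})$ for an explicit $A$. When these two sets both have full dimension we find their exact gauge.
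\end{abstract}

\maketitle

\section{Introduction}
A devil's staircase is constant on the gaps of the set that carries it. On that set its derivative may vanish, be infinite or fail to exist, and the dimensions of the three resulting subsets are by now well understood. In this paper we ask for their Hausdorff measures. The answers distinguish sets of equal dimension, and they take a form that does not depend on the particular system.

Let $\{f_j\,;\,j\in J\}$ be a finite family of at least two $C^{1+\epsilon}$ maps of $I=[0,1]$ into itself, with $0<|f_j'|<1$. We assume that the intervals $f_j(I)$ have disjoint interiors. They may touch, and the maps may reverse orientation. Let $E$ be the limit set, normalised so that $0,1\in E$, and let $\delta=\dim_HE$. Write $\Pi$ for the coding map from $\Omega=J^\N$ onto $E$, $\sigma$ for the shift, $P$ for the pressure, and $\varphi(\omega)=\log|f_{\omega_1}'(\Pi\sigma\omega)|$. Let $\psi$ be a H\"older potential with $P(\psi)=0$, let $\mu$ be the image under $\Pi$ of its Gibbs measure, and put $F(x)=\mu((-\infty,x])$. For $\alpha>0$ let
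\[
Q(x,y)=\frac{|F(y)-F(x)|}{|y-x|^\alpha}.
\]
Then $S^\alpha_0$, $S^\alpha_\infty$ and $S^\alpha$ are the sets of $x\in E$ at which, as $y\to x$, this quotient tends to $0$, tends to $\infty$, and has no limit in $[0,\infty]$.

For the Cantor function Darst (see \cite{Darst}) proved that $\dim_HS^1=(\log2/\log3)^2$, and Falconer (see \cite{Falconer04}) obtained $\delta^2/\alpha$ for Ahlfors regular measures. Self-similar measures were studied by Li and by Yao, Zhang and Li (see \cite{Li,YZL}), and Gibbs measures with $\psi>\alpha\varphi$ by Kesseb\"ohmer and Stratmann (see \cite{KS}). Troscheit (see \cite{Tro}) removed this inequality and gave the dimensions of all three sets under strong separation. His two theorems are our starting point. For touching pieces, Jordan, Kesseb\"ohmer, Pollicott and Stratmann (see \cite{JKPS}) treated conjugacies of interval maps, where $E=I$ and $\alpha=1$. Feng and Miao found the dimensions of $S^\alpha$ for self-similar measures with the open set condition (see \cite{FM}, which we know through the account in \cite{SYL}). Pointwise H\"older exponents in our setting are studied in \cite{JS,AJ}. The measurements of size in these works are dimensions. General gauges were considered by Mor\'an and Rey (see \cite{MR}) for the different question of the singularity of self-similar measures.

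Define the convex function $\beta$ by
\[
P\big((\beta(q)-\alpha q)\varphi+q\psi\big)=0,
\]
so that $\beta(0)=\delta$. Let $[\gamma_-,\gamma_+]$ be the range of $\int\psi\,dm/\int\varphi\,dm$ over the invariant probability measures $m$. If $\gamma_-<\alpha<\gamma_+$, then $\beta$ has a unique minimum point $q_0$, and $\beta(q_0)$ and $\beta''(q_0)$ are positive. We write $\Haus^g$ for the Hausdorff measure with gauge function $g$, which need only be specified near $0$. We prove two theorems.

\begin{Theo}\label{first}
Let $\gamma_-<\alpha<\gamma_+$ and $s=\beta(q_0)$.
\begin{enumerate}[(a)]
\item Suppose that $q_0\ne0$. Let $S^\alpha_*$ be $S^\alpha_\infty$ if $q_0>0$ and $S^\alpha_0$ if $q_0<0$, and put $\lambda=\frac12\pi^2q_0^2\beta''(q_0)$. Let $g(r)=r^s\exp H(\log1/r)$, where $H$ is $C^1$ and $H'(t)=O(t^{-2/3})$. If there is a positive $C^1$ function $W$ with
\begin{equation}\label{ode}
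W'(t)+\frac{\lambda}{W(t)^2}\le H'(t)\quad\text{for all large }t,
\end{equation}
then $\Haus^g(S^\alpha_*)=\infty$. Otherwise $\Haus^g(S^\alpha_*)=0$. The other one of the sets $S^\alpha_0$, $S^\alpha_\infty$ has full $\Haus^\delta$-measure in $E$.
\item Suppose that $q_0=0$. Then $S^\alpha_0$ and $S^\alpha_\infty$ both have positive and $\sigma$-finite measure for the gauge
\[
g(r)=r^\delta\sqrt{\log(1/r)\,\log\log\log(1/r)}.
\]
\end{enumerate}
\end{Theo}

Outside this range one of the two sets is empty, namely $S^\alpha_\infty$ if $\alpha\le\gamma_-$ and $S^\alpha_0$ if $\alpha\ge\gamma_+$. This follows from \eqref{range} and Lemma~\ref{basic} below.

The set $S^\alpha$ also depends on the gaps of $E$, that is, the components of $I\setminus E$. Let $\theta$ be the largest local dimension of $\mu$ at an endpoint of a gap, and let $\theta=0$ if $E=I$. If there are gaps and the maps are increasing, $\theta$ is the larger of the values of $\psi/\varphi$ at the codings of $0$ and $1$. Assume that
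\begin{equation}\label{hyp}
\alpha>\gamma_-,\qquad\text{and}\qquad\alpha<\gamma_+\ \text{ if }E=I.
\end{equation}
We distinguish three cases.
\begin{enumerate}[(I)]
\item If $\alpha<\gamma_+$ and $\beta(q_0)>-\theta q_0$, put $q_*=q_0$ and $\kappa=3/2$.
\item If $\alpha<\gamma_+$ and $\beta(q_0)=-\theta q_0$, put $q_*=q_0$ and $\kappa=1/2$.
\item Otherwise let $q_*$ be the largest solution of $\beta(q)=-\theta q$, and put $\kappa=0$.
\end{enumerate}

\begin{Theo}\label{second}
Assume \eqref{hyp} and let $s=\beta(q_*)$. If $q_*=0$, then $S^\alpha$ has full $\Haus^\delta$-measure in $E$. If $q_*\ne0$, let $g(r)=r^sh(\log1/r)$ be a gauge for which $h(t')/h(t)$ is bounded away from $0$ and $\infty$ when $t\le t'\le2t$. Then
\[
\Haus^g(S^\alpha)=
\begin{cases}
0&\text{if }\sum_n h(n)\,n^{-\kappa}<\infty,\\
\infty&\text{if }\sum_n h(n)\,n^{-\kappa}=\infty.
\end{cases}
\]
\end{Theo}

In each case $s=\inf\{\beta(q)\,;\,\beta(q)\ge-\theta q\}$, so Theorem~\ref{second} contains the dimension formula of \cite{Tro}. Case (II) is the phase transition observed there. For explicit gauges the theorems read as follows.

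\begin{Cor}\label{cor}
\begin{enumerate}[(a)]
\item In Theorem~\ref{first}(a) let $A=\frac32\big(3\pi^2q_0^2\beta''(q_0)\big)^{1/3}$ and
\[
H(t)=A\,t^{1/3}\Big(1-\frac{c}{(\log t)^2}\Big).
\]
Then $\Haus^g(S^\alpha_*)=\infty$ if $c\le1$, and $\Haus^g(S^\alpha_*)=0$ if $c>1$.
\item In Theorem~\ref{second} let $q_*\neq0$ and $g(r)=r^s(\log1/r)^p$. Then $\Haus^g(S^\alpha)$ is $0$ if $p<\kappa-1$ and $\infty$ otherwise. In particular $\Haus^s(S^\alpha)$ is $0$ in case (I) and $\infty$ in cases (II) and (III).
\end{enumerate}
\end{Cor}

Thus in cases (I) and (II), with $q_0\neq0$, the sets $S^\alpha$ and $S^\alpha_*$ have the same dimension, but the gauge $r^s\log(1/r)$ gives the first infinite measure and the second measure zero.

Some regularity of $g$ is needed in both theorems. A gauge that drops below $r^2$ along a sparse sequence of radii gives $I$ measure zero, whatever it does elsewhere. For the exponents excluded by \eqref{hyp} we determine only the dimension of $S^\alpha$, in Proposition~\ref{extreme}. We do not treat systems in which the intervals $f_j(I)$ overlap.

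We regard the logarithm of the difference quotient as a random walk indexed by the tree of cylinders, and we borrow several ideas from the theory of branching processes. The exponent $1/3$ and the form of $A$ are those of Jaffuel's critical barrier for branching random walks (see \cite{Jaf}). A correction of order $t^{1/3}/(\log t)^2$ was found by Roberts (see \cite{Rob}) for branching Brownian motion. Sine test functions and walks conditioned to stay positive are standard tools there (see \cite{Rob,BK}). The exponents $0,1/2,3/2$ are familiar from subcritical branching in a random environment (see \cite{GKV}). Those results concern independent increments, and we prove the estimates we need directly. The role of long blocks of extreme digits goes back to \cite{Darst,KS}. Our lower bound for $S^\alpha$ is in the spirit of large intersection and mass transference arguments (see \cite{Falconer94,BV}).

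In Section~\ref{sec2} we construct two martingales from the transfer operator and prove Theorem~\ref{first}. In Section~\ref{sec3} we prove the upper and the lower bound of Theorem~\ref{second}. The last section contains examples.

\section{Thermodynamic Formalism and Proof of Theorem~\ref{first}}\label{sec2}
We use the standard theory of Gibbs measures, as in \cite{Bowen,PP,Pesin}. We write $a\lesssim b$ if $a/b$ is bounded above, and $a\asymp b$ if also $b\lesssim a$. For a word $u$ of length $|u|$ let $[u]\subset\Omega$ be its cylinder, let $f_u=f_{u_1}\circ\dots\circ f_{u_{|u|}}$, and let $r_u$ be the length of $I_u=f_u(I)$. Put
\[
\tau(u)=\log\frac1{r_u},\qquad Z(u)=\log\frac{\mu(I_u)}{r_u^\alpha}.
\]
Up to bounded errors these are the Birkhoff sums of $-\varphi$ and of $\chi=\psi-\alpha\varphi$ on $[u]$. Evaluating them on periodic points gives
\begin{equation}\label{range}
(\alpha-\gamma_+)\tau(u)-O(1)\le Z(u)\le(\alpha-\gamma_-)\tau(u)+O(1).
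\end{equation}
We write $\omega|n$ for the first $n$ letters of $\omega$ and $\F_n$ for the $\sigma$-algebra they generate. Functions of words become processes through the notation $Z_n(\omega)=Z(\omega|n)$.

Let $\nu_q$ be the probability eigenmeasure of the transfer operator of $\beta(q)\varphi+q\chi$. Bounded distortion and the Gibbs property give
\begin{equation}\label{gibbs}
r_{uv}\asymp r_ur_v,\qquad\mu(I_{uv})\asymp\mu(I_u)\mu(I_v),\qquad\nu_q[u]\asymp r_u^{\beta(q)}e^{qZ(u)}.
\end{equation}
Each of $r_u$, $\mu(I_u)$ and $\nu_q[u]$ lies between two exponentially decaying functions of $|u|$. We have $Z_n/\tau_n\to\beta'(q)$ almost everywhere for $\nu_q$. The image of $\nu_0$ is comparable to $\Haus^\delta$ on $E$.

Consider the words that satisfy $r_u\le\rho$ and have no shorter prefix doing so. They have $r_u\asymp\rho$, and a set of diameter $\rho$ meets boundedly many of their intervals. All our gauges are doubling. So for $S\subset E$ we may compute $\Haus^g(S)$, up to a constant factor, by covering $\Pi^{-1}S$ with cylinders, where $[u]$ has \emph{cost} $g(r_u)$.

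\subsection{Derivative and Birkhoff sums}
\begin{Lemma}\label{basic}
If $x\in I_u$, there are $y,y'\in I_u\setminus\{x\}$ with $Q(x,y)\ge\frac12e^{Z(u)}$ and $Q(x,y')\le2^\alpha e^{Z(u)}$. Hence $Z_n(\omega)\to-\infty$ if $\Pi\omega\in S^\alpha_0$, and $Z_n(\omega)\to\infty$ if $\Pi\omega\in S^\alpha_\infty$.
\end{Lemma}
\begin{proof}
The point $x$ cuts $I_u$ into two parts. Take for $y$ the outer end of the heavier part, and for $y'$ the outer end of the longer part.
\end{proof}

The points $0$ and $1$ have unique codings. Given $B>0$, put $k_n=\lceil B\log n\rceil$. We say that $\omega$ has a \emph{block} at level $n$ if $\omega_{n+1}\dots\omega_{n+k_n}$ is a prefix of one of these two codings. For a given $\nu_q$ we always take $B$ so large that, for large $n$, this event has conditional probability at most $n^{-3}$ given $\F_n$.

\begin{Lemma}\label{block}
There is $B'$ with the following property. Suppose that $\omega$ has finitely many blocks, and let $x=\Pi\omega$. Then for every $y\neq x$ near $x$ there is $n$, tending to infinity as $y\to x$, such that
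\[
|\log Q(x,y)-Z_n(\omega)|\le B'\log n.
\]
\end{Lemma}
\begin{proof}
The point $x$ is interior to every $I_{\omega|n}$. Let $n$ be maximal with $y\in I_{\omega|n}$. The interval between $x$ and $y$ lies in $I_{\omega|n}$. As there is no block at level $n+1$, it contains the leftmost or the rightmost interval of generation $n+1+k_{n+1}$ in $I_{\omega|(n+1)}$. By \eqref{gibbs}, its length and its measure agree with those of $I_{\omega|n}$ up to a fixed power of $n$.
\end{proof}

\subsection{Two martingales}
In the rest of this section $\gamma_-<\alpha<\gamma_+$ and $\PP=\nu_{q_0}$. We write $\EE(X;D)$ for the integral of $X$ over the event $D$.

\begin{Lemma}\label{mart}
Let $c\ne0$. There are adapted processes $M_n=cZ_n+O(1)$ and $t_n=\tau_n+O(1)$, with uniform errors and $M_0=t_0=0$, such that $M_n$ and $M_n^2-c^2\beta''(q_0)t_n$ are martingales.
\end{Lemma}
\begin{proof}
The leading eigenvalue of a real transfer operator on H\"older functions is simple and isolated. By analytic perturbation (see \cite[Chapters 2 and 4]{PP}) and the implicit function theorem, $\beta$ extends holomorphically to a disc about $q_0$. Moreover, on this disc there is a holomorphic family of functionals $\nu_z$, with $\nu_z(1)=1$, fixed by the dual transfer operator of $\beta(z)\varphi+z\chi$. For $|u|=n$, with $S_n$ denoting Birkhoff sums,
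\[
\nu_z(\mathbf 1_{[u]})=\nu_z\big(\omega\mapsto\exp S_n(\beta(z)\varphi+z\chi)(u\omega)\big)=:e^{-\beta(z)\tau(u)+zZ(u)}a_u(z).
\]
The functions $S_n\varphi(u\,\cdot)+\tau(u)$ and $S_n\chi(u\,\cdot)-Z(u)$ have uniformly bounded H\"older norms. Hence the $a_u$ are holomorphic and uniformly bounded, and $a_u(q_0)\asymp1$. On a smaller disc the functions $e_u=\log(a_u/a_u(q_0))$ are therefore holomorphic and uniformly bounded. So $e_u'(q_0)$ and $e_u''(q_0)$ are bounded.

Since $\nu_z$ is additive, the ratio
\[
\frac{\nu_z(\mathbf 1_{[u]})}{\PP[u]}=\exp\big(-(\beta(z)-\beta(q_0))\tau(u)+(z-q_0)Z(u)+e_u(z)\big)
\]
defines a martingale, and so do its derivatives in $z$. At $q_0$ the first derivative is $Z(u)+e_u'(q_0)$, and the second is $(Z(u)+e_u'(q_0))^2-\beta''(q_0)\tau(u)+e_u''(q_0)$. Take $M=c(Z+e'(q_0))$ and $t=\tau-e''(q_0)/\beta''(q_0)$.
\end{proof}

Replacing the system by an iterate changes none of $E,\mu,\beta,\theta$, and replaces these processes by subsequences. We may therefore assume that, for some $b$,
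\begin{equation}\label{incr}
|M_{n+1}-M_n|\le b,\qquad1\le t_{n+1}-t_n\le b.
\end{equation}
In particular the conditional variance of each step of $M$ is at least $c^2\beta''(q_0)$.

\begin{Lemma}\label{ruin}
Condition on any word and let $a,L>0$. Let $R$ be the number of further steps until $M$ has fallen by at least $a$ or risen by at least $L$, and let $p$ be the probability that it has risen. Then
\[
\frac a{a+L+b}\le p\le\frac{a+b}{a+L+b},\qquad\EE R\lesssim(a+1)(L+1).
\]
The number $T_a$ of steps until $M$ has fallen by at least $a$ satisfies
\[
\PP(T_a>n)\lesssim(a+1)n^{-1/2}.
\]
\end{Lemma}
\begin{proof}
The stopped displacement has mean zero and lies in $[-a-b,L+b]$, so its second moment is at most $(a+b)(L+b)$. With the lower bound on the conditional variances this bounds $\EE R$. Optional stopping bounds $p$. Finally $\PP(T_a>n)\le p+\EE R/n$, and we take $L=\sqrt n$.
\end{proof}

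\subsection{The case $q_0\ne0$}
Take $c=q_0$ in Lemma~\ref{mart}, so that $\PP[u]\asymp r_u^se^{M(u)}$. We shall confine $M$ to a strip with lower edge $\ell$ and width $W$.

\begin{Lemma}\label{tube}
For every $C_0$ there are $K,W_0\ge1$ with the following property. Let $W>0$, $\ell$ and $\Lambda$ be $C^1$ functions on an interval, with $|W'|,|\ell'|\le C_0W^{-2}$ and $\Lambda'=\lambda W^{-2}$. Put
\[
\Phi^\pm_n=e^{\Lambda(t_n)}\Big(\sin\frac{\pi(M_n-\ell(t_n))}{W(t_n)}\pm\frac K{W(t_n)}\Big).
\]
Suppose that $[t_n,t_n+b]$ lies in the interval, that $W(t_n)\ge W_0$, and that $|M_n-\ell(t_n)|\le2W(t_n)$. Then $W$ and $\ell$ vary by at most $\frac12$ on $[t_n,t_n+b]$, and
\[
\pm\EE(\Phi^\pm_{n+1}-\Phi^\pm_n\mid\F_n)\ge e^{\Lambda(t_n)}W(t_n)^{-3}.
\]
\end{Lemma}
\begin{proof}
Write $W$ for $W(t_n)$, $\vartheta_n$ for the argument of the sine, and $\Delta$ for increments from $n$ to $n+1$. The variations of $W$ and $\ell$ are $O(W^{-2})$. Hence
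\[
\Delta\vartheta=\pi\Delta M/W+O(W^{-3}),\qquad e^{\Delta\Lambda}=1+\lambda\Delta t\,W^{-2}+O(W^{-4}).
\]
Taylor's formula gives
\[
e^{\Delta\Lambda}\sin\vartheta_{n+1}-\sin\vartheta_n=\frac{\pi\cos\vartheta_n}{W}\Delta M+\frac{\sin\vartheta_n}{W^2}\Big(\lambda\Delta t-\frac{\pi^2}2(\Delta M)^2\Big)+O(W^{-3}).
\]
By Lemma~\ref{mart} and the definition of $\lambda$, both explicit terms have conditional mean zero. On the other hand, for large $W$,
\[
\frac{e^{\Delta\Lambda}}{W(t_{n+1})}-\frac1W=\frac{\lambda\Delta t}{W^3}+O(W^{-4})\ge\frac\lambda{2W^3}.
\]
The error terms do not involve $K$, so any large $K$ will do.
\end{proof}

Call a $C^1$ function $H$ with $H'=O(t^{-2/3})$ \emph{large} if \eqref{ode} has a positive solution.

\begin{Lemma}\label{large}
If $H$ is large, then \eqref{ode} holds with equality for some $W\asymp t^{1/3}$, and $H-N\log t$ is large for every $N$.
\end{Lemma}
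\begin{proof}
Solve $W'=H'-\lambda W^{-2}$ with the same initial value as a solution of \eqref{ode}. By comparison $W$ stays above that solution, and $W'\le H'$. So $W$ exists for all large $t$, and $W\lesssim t^{1/3}$. Let $|H'|\le Ct^{-2/3}$. If $W^2\le\lambda t^{2/3}/(2C)$ at some time, then this inequality persists and $W'\le-\lambda W^{-2}/2$ from then on, so $W$ would reach $0$. Thus $W\asymp t^{1/3}$. For a constant $a>0$,
\[
(W+a)'+\lambda(W+a)^{-2}\le H'-2\lambda a(W+a)^{-3}.
\]
If $a$ is large enough, the right side is at most $H'-N/t$ for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}(a)]
For $\nu_0$-almost every $\omega$ there are finitely many blocks and $Z_n/\tau_n\to\beta'(0)$. Since $q_0\beta'(0)<0$, Lemma~\ref{block} gives the last assertion.

\emph{Suppose that $H$ is not large.} By Lemma~\ref{large}, neither is $H_1=H+\log t$. For large $a$ solve
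\[
W'=H_1'-\lambda W^{-2},\quad W(a)=a^{1/3}+|H_1(a)|,\qquad\Lambda'=\lambda W^{-2},\quad\Lambda(a)=0.
\]
Then $H_1\le W+\Lambda$ and $W\lesssim t^{1/3}$. Hence $|W'|\le C_0W^{-2}$, with constants independent of $a$. As $H_1$ is not large, $W$ tends to $0$ at a finite time.

Apply Lemma~\ref{tube} with $\ell=0$, and fix $K'$ large in terms of $K,W_0,C_0,b$. Let $n_a$ be the first $n$ with $t_n\ge a$. Let $R$ be the first $n\ge n_a$ at which
\[
K'\le M_n\le W(t_n)-K'
\]
fails. For $n_a\le n<R$ we have $W(t_n)\ge2K'$, so $W$ is defined on $[t_n,t_n+b]$ and the lemma applies. In particular $R$ is bounded. If $R>n_a$, then $M_R$ lies in $[0,W(t_R)]$ at distance at least $K'-b-1$ from both ends, and so $\Phi^-_R\ge e^{\Lambda(t_R)}/W(t_R)$. Since $\Lambda(t_{n_a})$ is bounded, optional stopping gives
\[
\EE\big(e^{\Lambda(t_R)}/W(t_R)\big)\lesssim1,
\]
where the event $R=n_a$ is estimated directly.

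Suppose that $M_n(\omega)\ge K'$ for all $n\ge n_a$. Then $M_R>W(t_R)-K'$, and the word $u=\omega|R$ has cost
\[
g(r_u)\asymp\PP[u]\frac{e^{H_1(t_R)-M_R}}{t_R}\lesssim\PP[u]\frac{e^{\Lambda(t_R)}}{t_R}\lesssim a^{-2/3}\,\PP[u]\frac{e^{\Lambda(t_R)}}{W(t_R)}.
\]
These $\omega$ are thus covered at total cost $O(a^{-2/3})$. Letting $a\to\infty$, we see that $\Pi\{M_n\ge K'\text{ for all }n\ge m\}$ is $\Haus^g$-null for every $m$. By Lemma~\ref{basic} these sets cover $S^\alpha_*$.

\emph{Suppose that $H$ is large.} Let $N=|q_0|B'+1$. By Lemma~\ref{large} there are $W\asymp t^{1/3}$ and $\Lambda$ with
\[
\Lambda'=\lambda W^{-2},\qquad W+\Lambda=H-(N+1)\log t.
\]
Fix a word $u_0$ of large length $n_0$, and take expectations conditionally on $[u_0]$. Let $\ell(t)=N\log t+c_0$, with $c_0$ chosen so that $M-\ell=W/2$ at $u_0$. Lemma~\ref{tube} applies with constants independent of $u_0$.

For $n\ge n_0$, \emph{discard} $\omega$ at time $n$ if $M_n-\ell(t_n)\notin[-K,W(t_n)+K]$, and at time $n+k_n$ if it has a block at level $n$. Let $\Gamma\subset[u_0]$ be the set of sequences that are never discarded. On $\Gamma$ we have $q_0Z_n\ge N\log n-O(1)$, so $\Pi\Gamma\subset S^\alpha_*$ by Lemma~\ref{block}.

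Let $\C$ be a cover of $\Gamma$ by cylinders of length greater than $n_0$. Let $R$ be the first time at which $\omega$ is discarded or $\omega|R\in\C$. It is finite everywhere, and hence bounded by compactness. Therefore
\begin{equation}\label{slack}
\EE\Phi^+_R\ge\Phi^+_{n_0}+\sum_{n\ge n_0}\EE\big(e^{\Lambda(t_n)}W(t_n)^{-3};R>n\big).
\end{equation}
If $\omega$ leaves the strip at time $R$, the sine is at most $-2K/W(t_R)$, and so $\Phi^+_R\le0$. In all cases $\Phi^+_R\le2e^{\Lambda(t_R)}$. As $\Lambda(t_{n+k_n})-\Lambda(t_n)$ is bounded, the sequences stopped by a block contribute at most a constant times
\[
\sum_{n\ge n_0}n^{-3}\,\EE(e^{\Lambda(t_n)};R>n)
\]
to $\EE\Phi^+_R$. Since $W(t_n)^3\asymp n$, this contribution is at most the sum in \eqref{slack} once $n_0$ is large.

The remaining sequences must then contribute at least $\Phi^+_{n_0}>0$. They stop at words $u\in\C$ with $M\le\ell+W+K$, and at such a word
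\[
\PP[u]e^{\Lambda}\lesssim r_u^se^{\ell+W+\Lambda}\lesssim g(r_u)/\tau(u).
\]
So $\sum_{u\in\C}g(r_u)/\tau(u)$ is bounded below by a positive constant independent of $\C$. Since $\tau(u)\to\infty$ as $r_u\to0$, we get $\Haus^g(S^\alpha_*)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (b) is immediate from Theorem~\ref{second}. For (a) put $x=\log t$ and $W=(6\lambda t)^{1/3}(1+\xi(x))$, where $\xi>-1$. As $A=\frac32(6\lambda)^{1/3}$, inequality \eqref{ode} becomes
\[
\xi'+D(\xi)\le-\frac c{2x^2}+\frac{3c}{x^3},\qquad D(\xi)=\frac\xi3+\frac{(1+\xi)^{-2}-1}6=\frac{\xi^2}2+O(\xi^3).
\]
For $\xi=x^{-1}+(x\log x)^{-1}$ the left side equals $-\frac12x^{-2}-\frac12(x\log x)^{-2}+O(x^{-3})$. This settles $c\le1$.

Let $c>1$ and suppose that $\xi$ is a solution. The function $D$ is convex, and positive except at $0$. So $\xi$ eventually decreases, and its limit must be $0$. Thus $y=x\xi$ is positive. For small $\epsilon$ and large $x$,
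\[
xy'\le y-\frac{1-\epsilon}2y^2-\frac{c-\epsilon}2\le\frac1{2(1-\epsilon)}-\frac{c-\epsilon}2<0.
\]
This forces $y\to-\infty$, a contradiction.
\end{proof}

\subsection{The case $q_0=0$}
\begin{proof}[Proof of Theorem~\ref{first}(b)]
In Lemma~\ref{mart} take $c=1$ for $S^\alpha_\infty$ and $c=-1$ for $S^\alpha_0$. With $d(n)=\sqrt{n\log\log n}$ we have $g(r_u)\asymp\PP[u]\,d(|u|)$. Fix $K\in\N$, on which constants may depend, and let $T=T_K$ and $Y_n=M_n+K$.

The martingale $V_n=Y_{n\wedge T}-\EE(Y_T\mid\F_n)$ vanishes for $n\ge T$. For $n<T$ it satisfies $Y_n\le V_n\le Y_n+b$, and also $V_n\ge\EE((M_{n+1}-M_n)^+\mid\F_n)\gtrsim1$. Let $\PP^*$ be the probability measure with density $V_n/V_0$ on $\F_n$. It is carried by $\{T=\infty\}$. For a stopping time $R$ and an event $D\in\F_R$ on which $R$ is finite,
\begin{equation}\label{star}
\PP^*(D)\asymp\EE(1+Y_R;D\cap\{R<T\}).
\end{equation}

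\emph{Positivity.} We apply \eqref{star} at the first time each event below occurs. Lemma~\ref{ruin} gives
\[
\PP^*\big(Y_n\le2^{j/4}\text{ for some }n\in[2^j,2^{j+1}]\big)\lesssim2^{j/4}\,\PP(T>2^j)\lesssim2^{-j/4}.
\]
For a large constant $C$, the maximal form of Azuma's inequality gives
\[
\PP^*\Big(\max_{2^j\le n\le2^{j+1}}|Y_n-Y_{2^j}|\ge Cd(2^j)\Big)\lesssim j^{-2}\,\EE\big(Y_{2^j}+d(2^j);T>2^j\big)\lesssim\frac{\sqrt{\log j}}{j^2}.
\]
A block at level $n$ has $\PP^*$-probability $O(n\cdot n^{-3})$. By the Borel--Cantelli lemma, $\PP^*$-almost every $\omega$ has finitely many blocks and satisfies $n^{1/4}\lesssim Y_n\lesssim d(n)$ for large $n$. By Lemma~\ref{block}, $\Pi\omega$ then lies in the set under consideration. Moreover $\PP^*[\omega|n]\lesssim g(r_{\omega|n})$, with a constant that is uniform on a set of positive $\PP^*$-measure. The mass distribution principle gives positive $\Haus^g$-measure.

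\emph{$\sigma$-finiteness.} By Lemma~\ref{basic} it suffices to show that $\Pi\{T=\infty\}$ has finite measure. As in \cite{TW}, we cover separately the points where the density of $\PP^*$ becomes large and the rest.

We claim that there is $C_1$ such that, for $L\ge b$ and from any word reached before $T$, the process $Y$ rises by $L$ within $C_1L^2$ steps with conditional $\PP^*$-probability at least $1/6$. Let $y$ be the current value of $Y$. If $y\le L$, use Lemma~\ref{ruin} with $a=y$. Under $\PP^*$ the fall does not occur, and
\[
\PP^*(R>m)\lesssim\frac L{1+y}\,\PP(R>m)\lesssim\frac{L^2}m.
\]
If $y>L$, use $a=L$. The rise comes first and within $C_1L^2$ steps with $\PP$-probability at least $\frac13-\frac16$, and on this event $V$ has not decreased. This proves the claim.

Apply the claim $i=\lfloor\frac14\log j\rfloor$ times in succession, with $L=(2^j/(C_1i))^{1/2}$. Note that $6^{-i}\ge j^{-1/2}$ and $iL\ge c_1d(2^{j+1})$ for a constant $c_1>0$. So for large $j$, given $\F_{2^j}$, we have $Y_n\ge c_1d(n)$ for some $n\in[2^j,2^{j+1}]$ with $\PP^*$-probability at least $j^{-1/2}$. Fix a large $m$ and let $\zeta$ be the first $n\ge m$ with $Y_n\ge c_1d(n)$. Then $\PP^*(\zeta>2^j)=O(e^{-\sqrt j})$ as $j\to\infty$.

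Cover $\{T=\infty\}$ by using the word $\omega|\zeta$ if $\zeta\le2^j$, and the word $\omega|2^{j+1}$ otherwise. By \eqref{star}, the words of the first kind cost at most a constant times $\EE(Y_\zeta;\zeta<T)\lesssim1$. By Lemma~\ref{ruin} and \eqref{star}, those of the second kind cost at most a constant times
\[
d(2^{j+1})\,2^{-j/2}\,\EE\big(1+Y_{2^j};\zeta\wedge T>2^j\big)\lesssim\sqrt{\log j}\;\PP^*(\zeta>2^j),
\]
which tends to $0$. The resulting bound does not depend on $m$, so the measure is finite.
\end{proof}

\section{Proof of Theorem~\ref{second}}\label{sec3}
We first describe the effect of the gaps. The coding of $e\in\{0,1\}$ is eventually periodic, because each of its shifts codes $0$ or $1$. Hence there is $\theta_e>0$ such that $\mu(I_v)\asymp r_v^{\theta_e}$ for the prefixes $v$ of this coding. By \eqref{gibbs}, for all words $u$ and $0<\rho\le1$,
\begin{equation}\label{end}
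\mu\{y\in I_u\,;\,|y-f_u(e)|\le\rho r_u\}\asymp\mu(I_u)\rho^{\theta_e}.
\end{equation}
Suppose that $z\in f_u(E)$ is an endpoint of a gap longer than $r_u$. Then $z=f_u(e)$ for some $e$, the interval $I_u$ lies on the side of $z$ away from the gap, and the local dimension at $z$ is $\theta_e$. In particular $\theta_e\le\theta$.

Let $\tilde I_u=\{x\,;\,\operatorname{dist}(x,I_u)\le Cr_u\}$, where $C$ is a large constant depending only on the system. These intervals decrease as $u$ is extended. The next two lemmas hold for every $\alpha>0$.

\begin{Lemma}\label{cover}
Let $x\in E\setminus\{0,1\}$.
\begin{enumerate}[(i)]
\item If $x\notin S^\alpha_0$, there is $L$ such that $x\in\tilde I_u$ and $Z(u)\ge-L$ for infinitely many $u$.
\item If $x\notin S^\alpha_\infty$, there is $L$ such that, for infinitely many $u$, we have $x\in\tilde I_u$ and either $Z(u)\le L$ or
\begin{equation}\label{near}
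\theta>0,\qquad Z(u)>0,\qquad\operatorname{dist}(x,\partial I_u)\le Lr_ue^{-Z(u)/\theta}.
\end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $U\subset I$ be the interval between $x$ and a nearby point $y$, and let $\rho$ be its length. Boundedly many $I_u$ with $r_u\asymp\rho$ cover $U\cap E$, and one of them has $\mu(I_u)\gtrsim\mu(U)$. This gives (i).

For (ii) let $y\to x$ with $\mu(U)\lesssim\rho^\alpha$. If $E$ meets the closed middle third of $U$, then $U$ contains some $I_u$ with $r_u\asymp\rho$, and $Z(u)$ is bounded above. Otherwise the middle third lies in a gap. Let $z\in U$ be the end of this gap on the side of $x$. Choose $u$ with $z\in f_u(E)$ and $\rho\lesssim r_u\le\rho/3$. Applying \eqref{end} between $x$ and $z$ gives
\[
r_u^\alpha\gtrsim\mu(U)\gtrsim\mu(I_u)\min\{1,|x-z|/r_u\}^\theta.
\]
Hence either $Z(u)$ is bounded above or \eqref{near} holds.
\end{proof}

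\begin{Lemma}\label{gap}
Let $\theta>0$. There are $\xi\in\Omega$ and $j_0$ with the following properties.
\begin{enumerate}[(i)]
\item For every word $v$, every $j\ge j_0$ and every $x\in I_{v(\xi|j)}$, there is $y\in I_v\setminus\{x\}$ with $Q(x,y)\lesssim e^{Z(v)}r_{\xi|j}^\theta$.
\item Any word ends in at most $2j_0$ of the words $\xi|i$, $i\ge1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\xi$ code an endpoint $z$ of a gap, chosen with local dimension $\theta$, and let $z'$ be the other end of that gap. Choose $j_0$ so that $\Pi\sigma^j\xi\in\{0,1\}$ and $I_{\xi|j}\subset(0,1)\setminus\{z'\}$ for $j\ge j_0$.

For (i) take $y=f_v(z')$. The image of the gap under $f_v$ is again a gap. Hence $|x-y|\asymp r_v$ and $|F(x)-F(y)|\le\mu(I_{v(\xi|j)})\lesssim\mu(I_v)r_{\xi|j}^\theta$.

For (ii), suppose that a word ends in both $\xi|i$ and $\xi|i'$, where $j_0\le i<i'$. Then $\sigma^{i'-i}\xi$ begins with $\xi|i$, so it codes neither $0$ nor $1$. Thus $i'-i<j_0$.
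\end{proof}

If $q_*=0$, Lemma~\ref{ruin} with $c=\pm1$ shows that $Z_n$ is $\nu_0$-almost surely unbounded in both directions. Lemma~\ref{basic} then gives the first assertion of the theorem.

From now on let $q=q_*\ne0$, $\PP=\nu_q$ and $Y=-qZ$. In case (III) we have $\theta>0$, and $\beta'>0$ on $(q_0,\infty)$, where we read $q_0=-\infty$ if $\alpha\ge\gamma_+$. The function $\beta(t)+\theta t$ increases on this interval, is negative near its left end, and is positive at $0$. So $q<0$ and $\beta'(q)>0$. In all cases $0<s<\delta$ and $q\beta'(0)<0$, so
\begin{equation}\label{typical}
Y_n\to\infty\quad\nu_0\text{-almost everywhere.}
\end{equation}
In cases (I) and (II) we use Lemma~\ref{mart} with $c=-q$, so that $M_n=Y_n+O(1)$, and we assume \eqref{incr}.

We may assume that $h$ is bounded away from $0$ and $\infty$ on bounded subsets of $[0,\infty)$. We use the cost
\begin{equation}\label{cost}
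G(u):=r_u^sh(|u|)\asymp g(r_u),\qquad G(u)\asymp\PP[u]\,e^{Y(u)}h(|u|).
\end{equation}
The hypothesis on $h$ provides $N$ such that, uniformly in the words $w$ and $v$,
\begin{equation}\label{ratio}
r_v^\delta\lesssim r_v^s(1+|v|)^{-N}\lesssim\frac{G(wv)}{G(w)}\lesssim r_v^s(1+|v|)^N\lesssim1.
\end{equation}
Also $G(u)/\nu_0[u]\to\infty$ as $|u|\to\infty$.

\subsection{Upper bound}
Assume that $\sum h(n)n^{-\kappa}<\infty$. Fix $L$, on which constants may depend. If $Y(u)\le L$, let $A_u=\tilde I_u$. If $Y(u)>L$ and $q<0<\theta$, let $A_u$ be the set of $x\in\tilde I_u$ satisfying \eqref{near}. Otherwise let $A_u$ be empty. We use Lemma~\ref{cover}(i) if $q>0$ and Lemma~\ref{cover}(ii) if $q<0$. It then suffices to show that $\limsup A_u$, the set of points lying in infinitely many $A_u$, is null.

Put $\eta=(s+\theta q)/(\theta|q|)$ if $q<0<\theta$, and $\eta=1$ otherwise. Then $\eta>0$ in case (I), and $\eta=0$ in cases (II) and (III). The set $A_u$ is covered by at most two intervals of total cost at most a constant times
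\begin{equation}\label{Au}
\PP[u]\,h(|u|)\,e^{-\eta Y(u)}.
\end{equation}
If $Y(u)\le L$ this follows from \eqref{cost}. In the situation of \eqref{near} we have $0<Z(u)\lesssim|u|$, so the cost is comparable to $G(u)e^{-sZ(u)/\theta}$, and hence to \eqref{Au}.

In case (III) the sum of \eqref{Au} over all words is $\sum h(n)<\infty$. So $\limsup A_u$ is null.

In cases (I) and (II) we have $\sum_jh(2^j)2^{-j/2}<\infty$. Let $K\in\N$ and $T=T_K$. We claim that
\begin{equation}\label{green}
\sum_nh(n)\,\EE(e^{-\eta M_n};T>n)<\infty.
\end{equation}
In case (II) this follows from Lemma~\ref{ruin}. In case (I), the bounds on the steps of $M$ and on their variances give $\EE(e^{-\eta M_{n+1}}\mid\F_n)\ge(1+c_1)e^{-\eta M_n}$ for some $c_1>0$. Since $M_{n\wedge T}\ge-K-b$, summing these inequalities gives
\[
c_1\sum_{n\ge2^j}\EE(e^{-\eta M_n};T>n)\le e^{\eta(K+b)}\,\PP(T>2^j).
\]
Now \eqref{green} follows from Lemma~\ref{ruin} by grouping $n$ dyadically.

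By \eqref{green}, only a null set of points lies in infinitely many $A_u$ with $T>|u|$ on $[u]$. Every other point of $\limsup A_u$ lies in an interval $\tilde I_{\omega|T}$. Since $M_T\le-K$, the total cost of these intervals is at most a constant times
\[
e^{-K}\,\EE h(T)\lesssim Ke^{-K}\sum_{j\ge0}h(2^j)2^{-j/2},
\]
with constants independent of $K$. Their diameters tend to $0$ as $K\to\infty$, because $T\ge K/b$. Hence $\Haus^g(S^\alpha)=0$.

\subsection{Lower bound}
The first lemma says that a cheap family of cylinders cannot stop the process quickly.

\begin{Lemma}\label{survive}
There is $\epsilon_0>0$ such that every stopping time $\zeta$ with
\begin{equation}\label{cheap}
\EE\big(e^{Y_\zeta}(1+\zeta)^{-N};\zeta<\infty\big)\le\epsilon_0
\end{equation}
satisfies $\PP(\zeta>n)\gtrsim n^{-1/2}$ in cases (I) and (II), and $\PP(\zeta=\infty)>0$ in case (III).
\end{Lemma}
\begin{proof}
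In case (III) we have $Y_n/\tau_n\to|q|\beta'(q)>0$ almost surely. So there are $c_1,C_1>0$ such that, with probability at least $1/2$, $Y_n\ge c_1n-C_1$ for all $n$. The part of this event on which $\zeta<\infty$ has probability $O(\epsilon_0)$.

In cases (I) and (II) let $\ell(n)=(N+1)\log(1+n)$. By Lemma~\ref{ruin}, $\EE\ell(T_K)=O(\log K)$. Fix $K$ with $\EE\ell(T_K)\le K/4$. Let $T'\le T_K$ be the first $n$ with $M_n+K\le\ell(n)$, and let $U$ be the first $n$ with $M_n\ge L$. Put $R=T'\wedge\zeta\wedge U$. The stopped martingale is bounded, so $\EE(M_R+K)=K$.

The event $R=T'$ contributes at most $K/4$ to this expectation. On the event $R=\zeta<T'$ we have
\[
M_\zeta+K\lesssim1+\zeta\lesssim e^{Y_\zeta}(1+\zeta)^{-N},
\]
with constants depending on $K$. For small $\epsilon_0$ this event also contributes at most $K/4$. Therefore $\PP(U<\zeta)\gtrsim1/L$ for $L\ge1$.

Take $L=3b\sqrt n$. By Doob's inequality, with conditional probability at least $1/2$ the process $M$ stays above $L/2$ for $n$ steps after $U$. If this happens and $U<\zeta\le n$, then $M_\zeta\ge L/2$. By \eqref{cheap}, the event $\{\zeta\le n,\ M_\zeta\ge L/2\}$ has probability $O(n^Ne^{-L/2})=o(n^{-1/2})$. The lemma follows.
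\end{proof}

Given a compact set $\K\subset\Omega$, call a word \emph{free} if its cylinder meets $\K$. Let $\C$ be the set of words that are not free but all of whose proper prefixes are free.

\begin{Lemma}\label{compact}
Suppose that $\Haus^g(S^\alpha)<\infty$. Then there is a non-empty compact set $\K$, disjoint from $\Pi^{-1}S^\alpha$, with the following properties.
\begin{enumerate}[(i)]
\item $\nu_0(\K\cap[w])>0$ for every free $w$.
\item $\sum_{u\in\C}G(u)<\infty$.
\item For every $\epsilon>0$, each free word has arbitrarily long free extensions $w$ with $\sum_{v\,;\,wv\in\C}G(wv)\le\epsilon G(w)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The set $\Pi^{-1}S^\alpha$ has covers by arbitrarily long cylinders with bounded total cost. As $G(u)/\nu_0[u]\to\infty$, the union of one such cover $\C_0$ has $\nu_0$-measure less than $1$. Let $\K$ be the support of the restriction of $\nu_0$ to the complement of this union, which is closed. Then (i) holds.

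If $w\in\C$, no proper prefix of $w$ belongs to $\C_0$, and the members of $\C_0$ inside $[w]$ cover almost all of $[w]$. Hence $\sum_{wv\in\C_0}r_v^\delta\gtrsim1$, and \eqref{ratio} gives $G(w)\lesssim\sum_{wv\in\C_0}G(wv)$. The cylinders of $\C$ are disjoint, so (ii) follows.

By (i), the sum of $G(w)$ over the free extensions $w$ of length $n$ of a given free word tends to infinity with $n$. Together with (ii) this gives (iii).
\end{proof}

Now suppose that $\Haus^g(S^\alpha)<\infty$. We shall deduce that $\sum h(n)n^{-\kappa}<\infty$.

Let $U_k^+$ be the set of $\omega$ for which $Q(\Pi\omega,y)>k$ for some $y$ with $0<|y-\Pi\omega|<1/k$. Define $U_k^-$ in the same way with $Q(\Pi\omega,y)<1/k$. These sets are open, and the intersection of all of them lies in $\Pi^{-1}S^\alpha$. By Baire's theorem one of them is disjoint from $\K\cap[w]$ for some free word $w$. By \eqref{typical}, Lemma~\ref{compact}(i) and Lemma~\ref{basic}, it must be a set $U^+_k$ if $q>0$, and a set $U^-_k$ if $q<0$. Extend $w$ as in Lemma~\ref{compact}(iii), so that also $r_w<1/k$.

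Let $\zeta(\omega)$ be the first $n$ for which $w(\omega|n)$ is not free. By \eqref{cost} and \eqref{ratio}, condition \eqref{cheap} holds if $\epsilon$ was chosen small enough, and this choice does not depend on $w$. From now on constants may depend on $w$ and $k$. Lemma~\ref{basic} and the choice of $w$ show that
\begin{equation}\label{below}
Y(v)\text{ is bounded below over all $v$ for which $wv$ is free.}
\end{equation}

\emph{Case (I).} By \eqref{below} we have $\zeta\le T_K$ for some $K$. Lemmas~\ref{ruin} and~\ref{survive} give $\PP(\zeta>n)\asymp n^{-1/2}$. So for a large integer $m$ we have $\PP(m^j<\zeta\le m^{j+1})\gtrsim m^{-j/2}$. As $Y_\zeta$ is bounded below,
\[
\sum_nh(n)n^{-3/2}\asymp\sum_jh(m^j)m^{-j/2}\lesssim\EE\big(e^{Y_\zeta}h(\zeta)\big)\lesssim\sum_{u\in\C}G(u)<\infty.
\]

\emph{Cases (II) and (III).} Here $q=-s/\theta<0$. Take $\xi$ and $j_0$ from Lemma~\ref{gap}, and a small $\epsilon_1>0$. For each $v$ with $wv$ free, let $j\ge j_0$ be minimal with $r_{\xi|j}^\theta\le\epsilon_1e^{-Z(v)}$, and put $\hat v=wv(\xi|j)$. By \eqref{below} we have $r_{\xi|j}^\theta\asymp e^{-Z(v)}$, and $j\lesssim1+|v|$. Thus
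\[
G(\hat v)\asymp r_v^se^{-sZ(v)/\theta}h(|v|)\asymp\PP[v]\,h(|v|).
\]
If $\epsilon_1$ is small enough, Lemma~\ref{gap}(i) gives $[\hat v]\subset U^-_k$, so $\hat v$ is not free. It therefore has a prefix $u=wv(\xi|i)$ in $\C$, with $i\ge1$, and $G(\hat v)\lesssim G(u)$ by \eqref{ratio}. By Lemma~\ref{gap}(ii), each $u\in\C$ arises from at most $2j_0$ words $v$. With Lemma~\ref{survive} we obtain
\[
\sum_nh(n)n^{-\kappa}\lesssim\sum_nh(n)\PP(\zeta>n)\asymp\sum_{v\,;\,wv\text{ free}}G(\hat v)\lesssim\sum_{u\in\C}G(u)<\infty.
\]
This completes the proof of Theorem~\ref{second}.\qed

\subsection{The remaining exponents}
If $\alpha<\gamma_-$, or if $E=I$ and $\alpha>\gamma_+$, then $S^\alpha\subset\{0,1\}$ by \eqref{range} and Lemma~\ref{cover}. This leaves the boundary cases.

\begin{Prop}\label{extreme}
Suppose that $\psi$ is not cohomologous to $\varphi$. If $\alpha=\gamma_-$, or if $E=I$ and $\alpha=\gamma_+$, then $\dim_HS^\alpha=\inf\beta$.
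\end{Prop}
\begin{proof}
We first show that $Q(x,\cdot)$ never has a finite positive limit at $x=\Pi\omega$. For integer $\alpha$ compare \cite{AJ}. Suppose that it has. Then $Z_n(\omega)$ is bounded, by Lemma~\ref{basic}. For each $n$ choose a word $u_n$ of length two such that the distance from $x$ to $I_{(\omega|n)u_n}$ is comparable to $r_{\omega|n}$. Fix a word $v$, and evaluate $F$ at the ends of $I_{(\omega|n)u_nv}$. For large $n$ this shows that the interval has measure comparable to $r_{\omega|n}^\alpha r_v$, with constants independent of $v$. By \eqref{gibbs} we get $\mu(I_v)\asymp r_v$ for all $v$. So $\psi-\varphi$ has bounded Birkhoff sums and is a coboundary, contrary to our assumption.

Let $\alpha=\gamma_-$, so that $\beta$ is non-increasing. For $q,\epsilon>0$, the sum of $r_u^{\beta(q)+\epsilon}$ over the words with $Z(u)\ge-L$ is finite by \eqref{gibbs}. Lemma~\ref{cover}(i) gives the upper bound.

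Every invariant measure has $\int\chi\le0$. Hence for $q>0$ the equilibrium state of $\beta(q)\varphi+q\chi$ has entropy at least $-\beta(q)\int\varphi$. Its integral of $\chi$ tends to $0$ as $q\to\infty$. Take a weak limit, use the upper semicontinuity of entropy, and pass to a suitable ergodic component. We obtain an ergodic measure $m$ with $\int\chi\,dm=0$ whose image has dimension at least $\inf\beta$. By Atkinson's theorem (see \cite{Atk}), Birkhoff sums of mean zero return infinitely often to $[-1,1]$ almost surely. So by Lemma~\ref{basic} and the first paragraph, $\Pi\omega\in S^\alpha$ for $m$-almost every $\omega$.

The other case is the same, with $q\to-\infty$ and Lemma~\ref{cover}(ii).
\end{proof}

\section{Examples}

\paragraph{Example - Ahlfors regular measures}
Let $E\ne I$, $\psi=\delta\varphi$ and $\alpha>\delta$. Then $\theta=\delta$ and $\beta(q)=\delta+(\alpha-\delta)q$. We are in case (III), with Falconer's value $s=\delta^2/\alpha$. For the gauges of Theorem~\ref{second}, $\Haus^g(S^\alpha)$ is zero or infinite according as $\sum e^{sn}g(e^{-n})$ converges or diverges. In this special case the problem is one of approximating points by the ends of gaps at a fixed rate, and the test is the one suggested by the mass transference principle of \cite{BV}.

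\medskip
\paragraph{Example - Two linear contractions}
Take $f_0(x)=ax$ and $f_1(x)=ax+1-a$ with $a\le1/2$, and weights $p<1/2$ and $1-p$. Then
\[
\beta(q)=\frac{\log(p^q+(1-p)^q)}{\log(1/a)}+\alpha q.
\]
Define $\rho$ by $p^\rho(1-p)^{1-\rho}=a^\alpha$. We have $\gamma_-<\alpha<\gamma_+$ exactly when $0<\rho<1$, and then
\[
q_0=\frac{\log(\rho/(1-\rho))}{\log(p/(1-p))},\qquad\beta(q_0)=\frac{\rho\log\rho+(1-\rho)\log(1-\rho)}{\log a},
\]
\[
A=\frac32\Big(\frac{3\pi^2\rho(1-\rho)}{\log(1/a)}\Big(\log\frac\rho{1-\rho}\Big)^2\Big)^{1/3}.
\]

Let $\alpha=1$. For $a=1/2$ the function $F$ is Lebesgue's singular function. Here $\theta=0$ and $q_0>0$, so we are in case (I). For the gauge $r^s(\log1/r)^c$, the set where $F$ has no derivative, finite or infinite, has measure zero if $c<1/2$ and infinite measure if $c\ge1/2$. The set where $F'=\infty$ is null for all these gauges.

For $a=1/3$ we have $\theta=\log(1/p)/\log3$, and case (III) holds for $p\ge1/3$. Numerically, case (II) occurs at $p\approx0.203$, which is the transition plotted in \cite{Tro}. As $p$ decreases through this value, the critical power of the logarithm passes from $-1$ through $-1/2$ to $1/2$. At $p=(3-\sqrt5)/6$ we have $q_0=0$, and Theorem~\ref{first}(b) applies.

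\medskip
\paragraph{Example - An extreme exponent}
Take $f_j(x)=(x+2j)/5$ for $j=0,1,2$, with weights $2/5,1/5,2/5$. Let $\alpha=\gamma_-=\log(5/2)/\log5$. Then $\beta(q)=\log(2+2^{-q})/\log5$, and Proposition~\ref{extreme} gives $\dim_HS^\alpha=\log2/\log5$, although $\beta'<0$ everywhere. So the clause giving dimension zero in Theorem~2 of the arXiv version of \cite{Tro} has to be read as requiring $\alpha<\gamma_-$.

\begin{thebibliography}{99}
\bibitem{AJ} P. Allaart and J. Jaerisch, Equality of H\"older exponents for distribution functions of Gibbs measures, \emph{Nonlinearity} 39 (2026), 095020.
\bibitem{Atk} G. Atkinson, Recurrence of co-cycles and random walks, \emph{J. London Math. Soc.} (2) 13 (1976), 486--488.
\bibitem{BV} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006), 971--992.
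\bibitem{BK} J. D. Biggins and A. E. Kyprianou, Measure change in multitype branching, \emph{Adv. in Appl. Probab.} 36 (2004), 544--581.
\bibitem{Bowen} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem{Darst} R. Darst, The Hausdorff dimension of the nondifferentiability set of the Cantor function is $[\ln(2)/\ln(3)]^2$, \emph{Proc. Amer. Math. Soc.} 119 (1993), 105--108.
\bibitem{Falconer94} K. J. Falconer, Sets with large intersection properties, \emph{J. London Math. Soc.} (2) 49 (1994), 267--280.
\bibitem{Falconer04} K. J. Falconer, One-sided multifractal analysis and points of non-differentiability of devil's staircases, \emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), 167--174.
\bibitem{FM} Feng and Miao, H\"older differentiability of self-similar measures, 2025, as cited in \cite{SYL}.
\bibitem{GKV} J. Geiger, G. Kersting and V. A. Vatutin, Limit theorems for subcritical branching processes in random environment, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 593--620.
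\bibitem{JS} J. Jaerisch and H. Sumi, Multifractal formalism for generalised local dimension spectra of Gibbs measures on the real line, arXiv:1902.06962.
\bibitem{Jaf} B. Jaffuel, The critical barrier for the survival of branching random walk with absorption, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012), 989--1009.
\bibitem{JKPS} T. Jordan, M. Kesseb\"ohmer, M. Pollicott and B. O. Stratmann, Sets of non-differentiability for conjugacies between expanding interval maps, \emph{Fund. Math.} 206 (2009), 161--183.
\bibitem{KS} M. Kesseb\"ohmer and B. O. Stratmann, H\"older-differentiability of Gibbs distribution functions, \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 489--503.
\bibitem{Li} W. Li, Non-differentiability points of Cantor functions, \emph{Math. Nachr.} 280 (2007), 140--151.
\bibitem{MR} M. Mor\'an and J.-M. Rey, Singularity of self-similar measures with respect to Hausdorff measures, \emph{Trans. Amer. Math. Soc.} 350 (1998), 2297--2310.
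\bibitem{PP} W. Parry and M. Pollicott, Zeta functions and the periodic orbit structure of hyperbolic dynamics, \emph{Ast\'erisque} 187--188 (1990).
\bibitem{Pesin} Ya. B. Pesin, \emph{Dimension theory in dynamical systems}, University of Chicago Press, 1997.
\bibitem{Rob} M. I. Roberts, Fine asymptotics for the consistent maximal displacement of branching Brownian motion, \emph{Electron. J. Probab.} 20 (2015); arXiv:1210.0250.
\bibitem{SYL} Y. Shi, Z. Yang and J. J. Luo, Local scaling and dimension distortion of generalized Cantor functions, arXiv:2608.22423.
\bibitem{TW} S. J. Taylor and J. G. Wendel, The exact Hausdorff measure of the zero set of a stable process, \emph{Z. Wahrsch. Verw. Gebiete} 6 (1966), 170--180.
\bibitem{Tro} S. Troscheit, H\"older differentiability of self-conformal devil's staircases, \emph{Math. Proc. Cambridge Philos. Soc.} 156 (2014), 295--311; arXiv:1301.1286.
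\bibitem{YZL} Y. Yao, Y. Zhang and W. Li, Dimensions of non-differentiability points of Cantor functions, \emph{Studia Math.} 195 (2009), 113--125.
\end{thebibliography}

\end{document}
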